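\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\def\qed{{$\Box$}\medskip}
\def\demo{\noindent\emph{Proof.\ }}
\def\e{\varepsilon} \def\f{\varphi} \def\om{\omega} \def\D{\Delta}
\def\LL{\Lambda} \def\bC{{\mathbf C}} \def\F{{\mathcal F}}
\def\ar{A_{\mathrm r}} \def\dar{\Delta_{\mathrm r}}
\def\er{\varepsilon_{\mathrm r}}
\def\n#1{\Vert #1\Vert}
\numberwithin{equation}{section}

\begin{document}

\title{Co-Amenability and Invariant Means for Algebraic Quantum Groups:
an Elementary Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of B\'edos, Murphy and Tuset
that the dual of a co-amenable algebraic quantum group is amenable. It
needs only the formula defining the multiplicative unitary, the
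Hahn--Banach theorem and the Cauchy--Schwarz inequality. Their eight
equivalent formulations of co-amenability also receive a short proof,
free of the scaling group, the unitary antipode and standard forms.

\bigskip
\noindent\emph{MSC 2020}: Primary 46L67. Secondary 46L05, 16T05, 43A07.

\noindent\emph{Keywords}: algebraic quantum group, co-amenability,
invariant mean.
\end{abstract}

\section{Introduction}

Invariant means on quantum groups go back to the work of
D.~Voiculescu~\cite{Vo} and of M.~Enock and J.-M.~Schwartz~\cite{ES} on
Kac algebras. For the algebraic quantum groups of A.~Van~Daele~\cite{VD},
the theory was set up by E.~B\'edos, G.J.~Murphy and
L.~Tuset~\cite{BMT}. Their main result \cite[Theorem~4.7]{BMT} says that
if $(A,\D)$ is co-amenable, meaning that its co-unit $\e$ is bounded for
the reduced C*-norm, then the dual $(\hat A,\hat\D)$ has an invariant
mean. They derive it from a theorem listing eight equivalent forms of
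co-amenability \cite[Theorem~4.2]{BMT}. B\'edos and Tuset~\cite{BT}
carried the theory over to locally compact quantum groups; a later
account is M.~Brannan's \cite[Theorem~3.12 and Corollary~3.13]{Br}.

In this paper we prove both theorems of \cite{BMT}, for an arbitrary
algebraic quantum group, by simpler means. No result of \cite{BMT} or
\cite{BT} is used.

The usual route to the mean passes through the equation
$(\e\otimes\iota)(W)=1$, where $W$ is the multiplicative unitary. For
this one needs to know that $W$ is a multiplier of a C*-tensor product,
that slice maps extend to such multipliers, and that
$(\D\otimes\iota)(W)=W_{13}W_{23}$. One then finishes with a
multiplicative domain argument, as in \cite{BMT}, or with almost
invariant vectors obtained from the standard form, as in \cite{Br}. Our
proof (Theorem~\ref{thm:main}) omits this equation and everything leading
up to it. After compression by a single element of $A$, a convolution
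operator on the dual becomes a finite sum $x\mapsto\sum_j c_j^*xc_j$, with
$c_j\in A$. A state that is multiplicative on $A$ is an eigenvector for
such a map, and evaluation at $x=1$ determines the eigenvalue. The
argument does not even use the co-unit identity, so any bounded character
may replace~$\e$. Its model is the classical proof that a discrete group
is amenable if its reduced C*-algebra has a character
\cite[Theorem~2.6.8]{BO}. The compression is what makes that proof work
when $A$ has no unit.

In the proof of the eight equivalences in \cite{BMT}, three steps call on
substantial analytic theory, and each has an elementary replacement
(Theorem~\ref{thm:equiv}). To pass from an arbitrary character to the
co-unit, we use a translation instead of the analytic continuation of the
scaling group. To find almost invariant vectors, we use approximate null
vectors of a positive operator instead of the standard form. To make an
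approximate unit two-sided, we show that the relevant nets stay in
finite-dimensional spaces, instead of using the unitary antipode. Beyond
the definitions and the faithfulness of the Haar integral, the only
structural result required is the existence of Van~Daele's modular
element, a purely algebraic fact that enters in one line.

The paper is arranged as follows. Section~2 contains a lemma on
characters of C*-algebras. Section~3 recalls the definitions and records
two direct consequences of them. The theorems are proved in Section~4. A
reader who wants only the main theorem needs Lemma~\ref{lem:char}(1),
Lemma~\ref{lem:finite} and the proof of Theorem~\ref{thm:main}.

Finally, some conventions. Scalars are complex, inner products are linear
in the first variable, and $\iota$ is an identity map. For a Hilbert
space $H$, we write $B(H)$ for the bounded operators and $B_0(H)$ for the
compact ones. We put $\om_{v,w}(x)=(xv,w)$ and $\om_v=\om_{v,v}$, and keep
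these symbols for restrictions to subalgebras. Tensor products are
algebraic for $*$-algebras and spatial for operator algebras. All sums
are finite.

\section{C*-algebra preliminaries}

A \emph{character} of a C*-algebra is a non-zero multiplicative linear
functional. It is automatically a state, and in particular it preserves
adjoints. The following facts are well known; we include the proof.

\begin{lem}\label{lem:char}
Let $\eta$ be a character of a C*-subalgebra $B$ of $B(H)$.

(1) There is a state $m$ on $B(H)$ extending $\eta$, and every such state
satisfies $m(a^*xa)=|\eta(a)|^2m(x)$, for $a\in B$ and $x\in B(H)$.

(2) There is a net $(v_i)$ of unit vectors with
$\n{av_i-\eta(a)v_i}\to0$, for $a\in B$.
\end{lem}

\demo The state $m$ is provided by the Hahn--Banach theorem. For
$a\in B$, put $a_0=a-\eta(a)1$. Then $m(a_0^*a_0)=0$, so the
Cauchy--Schwarz inequality gives $m(ya_0)=m(a_0^*y)=0$, for all
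$y\in B(H)$. This proves~(1).

If $F\subseteq B$ is finite and $t>0$, then $m$ vanishes at
$h=\sum_{a\in F}a_0^*a_0$, so the inequality $h\ge t1$ fails. Hence, some
unit vector $v_{F,t}$ satisfies $\sum_{a\in F}\n{a_0v_{F,t}}^2<t$. Letting
$F$ increase and $t$ decrease, we obtain~(2).~\qed

For $X\in B(H\otimes H)$ and $\om\in B(H)_*$, the slice
$(\iota\otimes\om)(X)$ is an operator of norm at most $\n\om\n X$,
depending linearly on $\om$, and
\[((\iota\otimes\om_{v,w})(X)\xi,\zeta)=(X(\xi\otimes v),\zeta\otimes w).\]
Slices in the other leg are analogous. If $D$ is a dense subspace of $H$,
then, by polarization, the functionals $\om_v$ with $v\in D$ span a
norm-dense subspace of $B(H)_*$. Their restrictions therefore span a
dense subspace of the predual of any von~Neumann algebra on~$H$.

If $B$ and $C$ are C*-algebras, a multiplier $X$ of $B\otimes C$ can be
sliced by any $\mu\in B^*$ or $\nu\in C^*$, and
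$(\mu\otimes\nu)(X)=\mu((\iota\otimes\nu)(X))=\nu((\mu\otimes\iota)(X))$.
We need this standard notation only because Conditions~(3) and~(5) of
Theorem~\ref{thm:equiv} are expressed in it.

\section{Algebraic quantum groups}

We recall what we need from \cite{VD2,VD,KD}. Let $A$ be a non-zero
$*$-algebra with non-degenerate product, and write $M(\cdot)$ for
multiplier algebras. Let $\D\colon A\to M(A\otimes A)$ be a
non-degenerate co-associative $*$-homomorphism. One calls $(A,\D)$ a
\emph{multiplier Hopf $*$-algebra} if $a\otimes b\mapsto\D(a)(b\otimes1)$
and $a\otimes b\mapsto\D(a)(1\otimes b)$ define bijections of
$A\otimes A$. In particular,
\begin{equation}\label{eq:span}
\operatorname{span}\D(A)(A\otimes1)
=\operatorname{span}\D(A)(1\otimes A)=A\otimes A,
\end{equation}
and, taking adjoints, the same holds with the factors reversed. The
\emph{co-unit} is the non-zero $*$-homomorphism $\e\colon A\to\bC$ with
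$(\e\otimes\iota)\D=(\iota\otimes\e)\D=\iota$.

The pair is an \emph{algebraic quantum group} if there is a non-zero
positive functional $\f$ on $A$, the \emph{left Haar integral},
satisfying the first of the equations
\begin{equation}\label{eq:haar}
(\iota\otimes\f)\D(a)=\f(a)1,\qquad
(\f\otimes\iota)\D(a)=\f(a)\delta\qquad(a\in A).
\end{equation}
In that case $\f$ is faithful, and the second equation holds for a
certain $\delta\in M(A)$, the \emph{modular element}
\cite[Section~3]{VD}.

Let $H$ be the completion of $A$ for the inner product
$(\LL(a),\LL(b))=\f(b^*a)$, where $\LL\colon A\to H$ is the inclusion.
The formula $a\LL(b)=\LL(ab)$ represents $A$ faithfully and
non-degenerately by bounded operators \cite{KD}, and we regard $A$ as a
subalgebra of $B(H)$. Its norm closure is denoted by $\ar$ and its
$\sigma$-weak closure by $M$. The \emph{multiplicative unitary} $W$ on
$H\otimes H$ is defined by
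\begin{equation}\label{eq:W}
W^*(\LL(a)\otimes\LL(b))=(\LL\otimes\LL)(\D(b)(a\otimes1)).
\end{equation}
The map $\dar(x)=W^*(1\otimes x)W$ extends $\D$ to $\ar$ and to $M$, and
the product $\mu\nu=(\mu\otimes\nu)\dar$ makes $\ar^*$ and $M_*$ Banach
algebras. The von~Neumann algebra $\hat M$ of the dual $(\hat A,\hat\D)$
also acts on $H$. With the conventions of \cite{KD,BMT}, its
co-multiplication is
\begin{equation}\label{eq:dual}
\hat\D_{\mathrm r}(x)=W(x\otimes1)W^*\qquad(x\in\hat M).
\end{equation}
Nothing more about the dual will be used.

\begin{lem}\label{lem:finite}
Let $b,e\in A$ and write $\D(b)(e\otimes1)=\sum_jc_j\otimes b_j$, with
$c_j,b_j\in A$. Then, for every $\xi\in H$,
\[W^*(e\xi\otimes\LL(b))=\sum_jc_j\xi\otimes\LL(b_j).\]
\end{lem}

\demo For $\xi=\LL(a)$ this is Equation~(\ref{eq:W}) with $ea$ in place
of $a$, and both sides are continuous in~$\xi$.~\qed

Let $\F$ be the linear span of the functionals $\om_{\LL(c),\LL(b)}$,
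where $b,c\in A$. It is dense in $B(H)_*$.

\begin{lem}\label{lem:slices}
As $\om$ ranges over $\F$ and $a$ over $A$, each of the three families
\[(\iota\otimes\om)(W^*),\qquad(\iota\otimes\om)\dar(a),\qquad
(\om\otimes\iota)\dar(a)\]
lies in $A$ and spans $A$. The values of $\e$ at these elements are
$\om(1)$, $\om(a)$ and $\om(a)$, respectively.
\end{lem}

\demo Let $\om=\om_{\LL(c),\LL(b)}$, so that $\om(1)=\f(b^*c)$ and
$\om(a)=\f(b^*ac)$. Taking matrix coefficients between vectors of
$\LL(A)$, we see that the three operators are
\begin{gather*}
(\iota\otimes\f)((1\otimes b^*)\D(c)),\\
(\iota\otimes\f)((1\otimes b^*)\D(a)(1\otimes c)),\qquad
(\f\otimes\iota)((b^*\otimes1)\D(a)(c\otimes1)).
\end{gather*}
By Equation~(\ref{eq:span}) and the faithfulness of $\f$, each family
lies in $A$ and spans it. The co-unit identity gives the values
of~$\e$.~\qed

\section{Amenability and co-amenability}

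Fix an algebraic quantum group $(A,\D)$, with the notation of Section~3.
It is \emph{co-amenable} if $\e$ is bounded for the operator norm on $A$.
In that case $\e$ extends to a character $\er$ of $\ar$.

Our first theorem is \cite[Theorem~4.2]{BMT}. In Condition~(3), $W$ is
viewed as a multiplier of $\ar\otimes B_0(H)$, as in \cite{KD}.

\begin{thm}\label{thm:equiv}
For an algebraic quantum group $(A,\D)$, each of the following conditions
implies all the others:

(1) $(A,\D)$ is co-amenable;

(2) Some net $(v_i)$ of unit vectors in $H$ satisfies
$\n{W(v_i\otimes v)-v_i\otimes v}\to0$, for every $v\in H$;

(3) Some state $\mu$ on $\ar$ satisfies $(\mu\otimes\iota)(W)=1$;

(4) $\ar$ has a character;

(5) $\ar^*$ has a unit;

(6) There is a bounded left approximate unit in $M_*$;

(7) There is a bounded right approximate unit in $M_*$;

(8) There is a bounded two-sided approximate unit in $M_*$.
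\end{thm}

\demo We first assume Condition~(1) and derive the others. The character
$\er$ gives~(4). Since $\F$ separates the points of $B(H)$,
Lemma~\ref{lem:slices} shows that
\[(\er\otimes\iota)(W^*)=1,\qquad
(\er\otimes\iota)\dar(a)=a=(\iota\otimes\er)\dar(a)\qquad(a\in A).\]
The adjoint of the first equation gives~(3), and the other two give~(5).

To obtain~(2), choose $e\in A$ with $\e(e)=1$, and let $(v_i)$ be the net
that Lemma~\ref{lem:char}(2) attaches to $\er$. For $b\in A$, write
$\D(b)(e\otimes1)=\sum_jc_j\otimes b_j$. Then $\sum_j\e(c_j)b_j=b$, so
Lemma~\ref{lem:finite} yields
\begin{align*}
(W^*-1)(v_i\otimes\LL(b))={}&W^*((v_i-ev_i)\otimes\LL(b))\\
&+\sum_j(c_jv_i-\e(c_j)v_i)\otimes\LL(b_j).
\end{align*}
Every term on the right tends to zero. As $\LL(A)$ is dense and $W$ is
unitary, (2) follows.

To obtain~(8), and with it (6) and~(7), consider the bounded net
$\mu_i=\om_{ev_i}$ in $M_*$. For $a\in A$, we have
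$\mu_i(a)\to\e(e^*ae)=\e(a)$. Let $\om=\om_{\LL(b)}$, where $b\in A$. By
Lemma~\ref{lem:slices}, both $(\mu_i\om)$ and $(\om\mu_i)$ converge to
$\om$ pointwise on~$A$. Using Equation~(\ref{eq:span}), write
\[e\otimes b=\sum_j\D(p_j)(q_j\otimes1),\qquad
b\otimes e=\sum_j\D(r_j)(1\otimes s_j).\]
For $a\in A$, Equations~(\ref{eq:haar}) give
\begin{align*}
(\mu_i\om)(a)&=(\om_{v_i}\otimes\f)((e\otimes b)^*\D(a)(e\otimes b))
=\sum_{j,k}\om_{v_i}(q_k^*q_j)\,\f(p_k^*ap_j),\\
(\om\mu_i)(a)&=(\f\otimes\om_{v_i})((b\otimes e)^*\D(a)(b\otimes e))
=\sum_{j,k}\om_{v_i}(s_k^*\delta s_j)\,\f(r_k^*ar_j).
\end{align*}
An element of $M_*$ is determined by its values on $A$. Hence, both nets
lie in the finite-dimensional subspace of $M_*$ spanned by $\om$ and the
functionals $\om_{\LL(p_j),\LL(p_k)}$ and $\om_{\LL(r_j),\LL(r_k)}$. On
this subspace, pointwise convergence on $A$ defines a Hausdorff vector
topology, which must be the norm topology. Thus, $\mu_i\om\to\om$ and
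$\om\mu_i\to\om$ in norm. Since such functionals $\om$ span a dense
subspace of $M_*$ and $(\mu_i)$ is bounded, (8) holds.

We turn to the converses. Each of Conditions~(2), (3), (5), (6), (7)
and~(8) supplies a bounded net $(\mu_i)$ in $\ar^*$: the states
$\om_{v_i}$ in case~(2), a constant net in cases (3) and~(5), and the
restricted approximate unit otherwise. For $\om\in\F$ and $a\in A$, the
hypothesis says that
\begin{align*}
\mu_i((\iota\otimes\om)(W^*))&\to\om(1)
&&\text{in cases (2) and (3),}\\
\mu_i((\iota\otimes\om)\dar(a))=(\mu_i\om)(a)&\to\om(a)
&&\text{in cases (5), (6) and (8),}\\
\mu_i((\om\otimes\iota)\dar(a))=(\om\mu_i)(a)&\to\om(a)
&&\text{in case (7).}
\end{align*}
In every case, Lemma~\ref{lem:slices} shows that $\mu_i\to\e$ on a
spanning subset of $A$, hence on all of $A$. Therefore, $\e$ is bounded.

It remains to show that (4) implies~(1). Let $\eta$ be a character of
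$\ar$ and consider the $*$-homomorphism
$\alpha=(\eta\otimes\iota)\D\colon A\to M(A)$. For $a,c\in A$,
\[\eta(c)\alpha(a)=(\eta\otimes\iota)(\D(a)(c\otimes1)).\]
Since $\eta$ does not vanish on $A$, Equation~(\ref{eq:span}) shows that
$\alpha(A)=A$. Applying $\f$ and $\e$ to the displayed formula gives
$\f\alpha=\f$ and $\e\alpha=\eta$ on $A$. Hence,
$\LL(a)\mapsto\LL(\alpha(a))$ extends to a unitary $U$ on $H$, and
$\alpha(a)=UaU^*$. Consequently,
\[|\e(\alpha(a))|=|\eta(a)|\le\n a=\n{\alpha(a)}.\]
As $\alpha$ is surjective, $\e$ is bounded.~\qed

The last step is a one-dimensional instance of Fell's absorption
principle. For unital $A$, an isometry of the same kind appears in
\cite[Lemma~4.3]{BMT}, where it is used together with the antipode. Here
the surjectivity of $\alpha$ makes the antipode unnecessary.

The expansion of $\mu_i\om$ and $\om\mu_i$ is adapted from Van~Daele's
computation of the product in $\hat A$ \cite{VD}. Since
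$\n{ev_i-v_i}\to0$, our proof shows that the states $\om_{v_i}$ themselves
form a two-sided approximate unit. The existence of a two-sided
approximate unit of states is due, for all co-amenable locally compact
quantum groups, to Z.~Hu, M.~Neufang and Z.-J.~Ruan
\cite[Theorem~2]{HNR}. V.~Runde \cite[Theorem~3.3]{Ru} sharpened it using
the modular conjugations of the quantum group and its dual.

\bigskip
We come now to amenability. Following \cite{BMT}, the dual
$(\hat A,\hat\D)$ is called \emph{amenable} if it has a
\emph{right-invariant mean}, that is, a state $m$ on $\hat M$ for which
\[m((\iota\otimes\om)\hat\D_{\mathrm r}(x))=\om(1)m(x)
\qquad(x\in\hat M,\ \om\in\hat M_*).\]
The first assertion below is \cite[Theorem~4.7]{BMT}. Its proof is
independent of Theorem~\ref{thm:equiv}.

\begin{thm}\label{thm:main}
Every co-amenable algebraic quantum group $(A,\D)$ has an amenable dual.
More precisely, if $m$ is a state on $B(H)$ extending a character $\eta$
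of $\ar$, then
\begin{equation}\label{eq:mean}
m((\iota\otimes\om)(W(x\otimes1)W^*))=\om(1)m(x)
\qquad(x\in B(H),\ \om\in B(H)_*).
\end{equation}
\end{thm}

\demo By linearity and density, it suffices to prove
Equation~(\ref{eq:mean}) for $\om=\om_{\LL(b)}$, where $b\in A$. Put
$T(x)=(\iota\otimes\om)(W(x\otimes1)W^*)$. Choose $e\in A$ with
$\eta(e)=1$, and write $\D(b)(e\otimes1)=\sum_jc_j\otimes b_j$ with the
vectors $\LL(b_j)$ orthonormal. By Lemma~\ref{lem:finite}, for $\xi\in H$,
\[(T(x)e\xi,e\xi)
=\big((x\otimes1)W^*(e\xi\otimes\LL(b)),\,W^*(e\xi\otimes\LL(b))\big)
=\sum_j(xc_j\xi,c_j\xi).\]
Thus, $e^*T(x)e=\sum_jc_j^*xc_j$. Applying $m$ and using
Lemma~\ref{lem:char}(1) on both sides, we get
\[m(T(x))=\Big(\sum_j|\eta(c_j)|^2\Big)\,m(x).\]
Since $T(1)=\om(1)1$, the case $x=1$ shows that the constant in
parentheses is $\om(1)$. This proves Equation~(\ref{eq:mean}).

If $(A,\D)$ is co-amenable, take $\eta=\er$ and extend it to a state $m$
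on $B(H)$. By Equations~(\ref{eq:dual}) and~(\ref{eq:mean}), the
restriction of $m$ to $\hat M$ is a right-invariant mean.~\qed

\begin{example}\rm
Let $A$ be the group algebra of a discrete group $\Gamma$, so that
$\D(g)=g\otimes g$ for $g\in\Gamma$ and $\hat M=\ell^\infty(\Gamma)$.
Taking $e=1$ and $b=g$ above, we find that the sum has one term and
$T(x)=g^*xg$. The proof reduces to $m(g^*xg)=|\eta(g)|^2m(x)=m(x)$, which
is the classical argument mentioned in the introduction.~\qed
\end{example}

Both proofs depend on the finite sums provided by
Equation~(\ref{eq:span}). They cover all algebraic quantum groups, which
is the full setting of \cite{BMT}; we make no claim here about the
locally compact quantum groups of~\cite{BT}.

\end{document}
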